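\documentclass[aps,prl,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\state}[1]{\medskip\noindent\textbf{#1.}}
\begin{document}

\title{The size and shape of snow crystals grown by an energy rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We will prove the growth law of the deterministic energy rule proposed by Vera for snow crystals. For every finite conductivity ratio greater than one, in $d=2$ and $d=3$, a pattern of $N$ sites contains a completely filled ball and is contained in a second ball, both with radius of order $N^{1/d}$. We will also prove that the planar pattern does not become round: at most times, a positive fraction of its mass lies outside the disc of equal area centered at the seed. The results cover lattices with square and with hexagonal symmetry.
\end{abstract}

\maketitle

A dendritic snow crystal has a solid center and protruding arms, and a growth model should account for both. Vera \cite{V1} proposed to grow a pattern from one point by raising the thermal conductivity, at each step, of the neighboring site that most increases the energy of the temperature field. The evidence for this rule was one run of 750 steps on a $70\times70$ lattice, which showed a core with branches. A later study \cite{V2} anticipated fractal-like structures. In this work we will determine how the pattern grows for any number of steps. The core and the protrusions both persist and grow in proportion, so the mass dimension is that of space.

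Ice is hexagonal and three-dimensional, while the run in Ref.~\cite{V1} used a square lattice. We will treat the square and triangular lattices ($d=2$), and the simple cubic and stacked triangular lattices ($d=3$).

For the physics of crystal growth and its interfacial instability we refer to Refs.~\cite{MS,La,Li}. Rigorous results exist for snowflake automata without a diffusing field \cite{GG}, and for stable growth such as internal aggregation, whose limit is a ball \cite{LBG}. Much less is known for unstable Laplacian growth on a lattice. For planar diffusion-limited aggregation (DLA), Kesten bounded the radius by $CN^{2/3}$ \cite{Ke}, against the trivial lower bound of order $N^{1/2}$. Losev and Smirnov extended this bound to the dielectric breakdown model \cite{LS}. Dembo and Junge proved that a positive fraction of a DLA cluster lies outside any given compact shape of the same volume \cite{DJ}. These three works concern random, perfectly conducting clusters, and the growth exponent of DLA remains open. At a finite ratio of conductivities, renormalization arguments predict that random growth crosses over to a dense pattern \cite{LCS}. We know of no earlier proof of such behavior, and of no theorem on the rule of Ref.~\cite{V1}.

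The key point is that the rule compares all the neighbors of the pattern. An empty site near the seed forces the best available gain to be large, and this fills the core. A sparse group of distant sites cannot supply the gain that the rule demands at each step, and this confines the arms. Finally, on a round pattern some site gains more than the average gain of a growing disc. As in Ref.~\cite{LS}, which credits Halsey for the idea, we will add up the energy increments along the evolution. Our iterations over shrinking balls follow the method of De Giorgi \cite{DG}.

The rule uses the energy and the field equation
\begin{equation}
U=\frac12\int k\,|\nabla T|^2\,dV,\qquad \nabla\cdot(k\nabla T)=0,
\end{equation}
with $T=0$ at the seed $0$ and $T=1$ at distance $L$. We take $k=1$ outside the pattern and $k=\kappa$ inside, with $1<\kappa<\infty$, and put $\beta=\kappa-1$. The run in Ref.~\cite{V1} has $\kappa=3$. A pattern $A$ is a finite connected set of sites containing $0$, and $\partial A$ is the set of its empty neighbors.

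Ref.~\cite{V1} does not specify its finite differences. We take $|\nabla T|^2$ at a site to be half the sum of the squared differences along its bonds. A bond with zero, one or two ends in $A$ then has conductance
\[
k_A=1,\qquad k_A=\mu=(1+\kappa)/2,\qquad k_A=\kappa,
\]
respectively. Up to a fixed factor, $U$ is the inverse of the resistance $\mathcal R_L(A)$ between the seed and the outer interface. We send this interface to infinity, and define the gain of a site by
\[
g(A,x)=W(A\cup\{x\})-W(A),\qquad W(A)=\lim_{L\to\infty}\,[\mathcal R_L(\emptyset)-\mathcal R_L(A)].
\]
Fix $0<\theta\le1$. Starting from $A_1=\{0\}$, we obtain $A_{n+1}$ by adding any $x\in\partial A_n$ with
\begin{equation}\label{rule}
g(A_n,x)\ge\theta\max_{y\in\partial A_n}g(A_n,y).
\end{equation}
Vera's rule is $\theta=1$, with ties broken in any way. Indeed there are finitely many patterns of at most $N$ sites, so the first $N$ steps of the original rule obey Eq.~(\ref{rule}) once $L$ is large enough.

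We write $B(z,r)$ for a closed ball and $B(r)=B(0,r)$. Positive constants $c,C$ depend only on the lattice, $\kappa$ and $\theta$, and may change from line to line.

\state{Theorem 1} \emph{On each of the four lattices and for every $N\ge1$, all sites of $B(cN^{1/d})$ belong to $A_N$, and $A_N\subset B(CN^{1/d})$.}

\medskip
In the plane let $v$ be the area per site. Call a time $n$ \emph{$\delta$-round} if at most $\delta n$ sites of $A_n$ lie outside the disc of area $nv$ centered at the seed.

\state{Theorem 2} \emph{Let $\theta=1$. On the square and triangular lattices, for every $\delta>0$,}
\[
\limsup_{N\to\infty}\frac1N\,\#\{n\le N:\ n\text{ is $\delta$-round}\}\le C\delta .
\]

\medskip
The gain can be obtained in three steps. First, consider the uniform lattice. Bonds have unit length and a fixed orientation, and are located at their midpoints. Norms and scalar products are those of $\ell^2$ over bonds. Let $a$ be the lattice potential of a unit source, with $\sum_{y\sim x}(a(y)-a(x))=\delta_{x0}$ and $a(0)=0$. By Theorems 4.3.1 and 4.4.4 of Ref.~\cite{LL},
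\begin{equation}\label{a}
a(x)=\text{const}+O(|x|^{-d})+\begin{cases}(2\pi\sigma)^{-1}\log|x|,&d=2,\\ -1/|x|_*,&d=3.\end{cases}
\end{equation}
Here $\sigma=1$ on the square lattice, $\sigma=\sqrt3$ on the triangular lattice, and $|\cdot|_*$ is a Euclidean norm depending on the lattice.

Put $E^0=\nabla a$. Let $\Gamma$ be the orthogonal projection onto the closure $\mathcal G$ of the gradients of finitely supported functions. Its matrix elements are second differences of $a$. We have
\begin{equation}\label{ker}
|E^0(e)|\le \frac{C}{(1+|e|)^{d-1}},\quad
|\Gamma(e,f)|\le \frac{C}{(1+|e-f|)^{d}},\quad
\max_{e\ni x}|E^0(e)|\ge \frac{c}{(1+|x|)^{d-1}}.
\end{equation}
These follow from Eq.~(\ref{a}), except for the last bound at finitely many sites. At $x=0$ it is clear. For $x\ne0$, reflect in the plane bisecting a bond from $x$ to a site closer to $0$. By the maximum principle, $a(\text{image of }y)-a(y)>0$ on the side of the origin, so $E^0\neq0$ on that bond. The first bound also gives $\sum_{e\in S}|E^0(e)|\le C|S|^{1/d}$ for every finite set $S$ of bonds.

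Second, insert the pattern. Let $b_A=k_A-1$. Let $S(A)$ be the set of bonds with at least one end in $A$, and $H(A)$ the set of bonds with at least one empty end. The field $E_A=\nabla u_A$ of a unit flux is determined by $E_A-E^0\in\mathcal G$ and $\Gamma(k_AE_A-E^0)=0$. In terms of the polarization $P_A=b_AE_A$,
\begin{equation}\label{pol}
E_A=E^0-\Gamma P_A,\qquad P_A=M_AE^0,\qquad W(A)=\ip{E^0}{P_A},
\end{equation}
where $M_A$ is the inverse of the matrix $b_A^{-1}+\Gamma$ restricted to $S(A)$, extended by zero. To obtain the last identity, note that at finite $L$ one has $\mathcal R_L(\emptyset)=\ip{k_AE_A}{E^0}$ and $\mathcal R_L(A)=\ip{E_A}{E^0}$. The finite-volume $\Gamma$ and $E^0$ converge entrywise, so the limit $W$ exists and has the stated value. No bond carries more than the total flux, so $|E_A|\le1$.

As in the principle of Hashin and Shtrikman \cite{HS}, $\ip{F}{M_AF}$ is the maximum of $2\ip PF-\ip{P}{(b_A^{-1}+\Gamma)P}$ over $P$ supported on $S(A)$. For $A\subset A'$ it follows that
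\begin{equation}\label{mono}
0\le M_A\le M_{A'}\le\beta,\qquad \|(M_{A'}-M_A)F\|^2\le\beta\ip{F}{(M_{A'}-M_A)F}.
\end{equation}

Third, compare two patterns $A\subset A'$, and put $D=k_{A'}-k_A$. Let $\Gamma_A$ be the inverse of $\Gamma k_A\Gamma$ on $\mathcal G$, and zero on $\mathcal G^\perp$. Since $\ip{P}{\Gamma_AP}=\max_{F\in\mathcal G}(2\ip PF-\ip{F}{k_AF})$, we have $0\le\Gamma_A\le1/k_A$. Subtracting the field equations gives $E_{A'}=E_A-\Gamma_ADE_{A'}$. With Eq.~(\ref{pol}) this yields
\begin{equation}\label{gain}
W(A')-W(A)=\ip{E_A}{DE_{A'}}=\ip{E_A}{(D^{-1}+\Gamma_A)^{-1}E_A}\le\ip{E_A}{DE_A},
\end{equation}
the inverse being taken on the support of $D$. When one site $x$ is added, $D=\beta/2$ on its bonds, and therefore
\begin{equation}\label{site}
c\sum_{e\ni x}E_A(e)^2\le g(A,x)\le C\sum_{e\ni x}E_A(e)^2,\qquad g(A,x)\le C\|DE_{A'}\|^2 .
\end{equation}

The largest field outside the pattern defines a length $\xi\ge1$:
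\[
\lambda=\max_{e\in H(A)}|E_A(e)|,\qquad \xi=\lambda^{-1/(d-1)}.
\]
This maximum is attained on a bond touching $\partial A$. In fact, on a bond with no end in $A\cup\partial A$, the field is the average of its values on the neighboring parallel bonds. These lie in $H(A)$, and the field vanishes at infinity, so the maximum principle applies. We use a subscript $n$ for the quantities of $A_n$. Eqs.~(\ref{rule}) and (\ref{site}) give
\begin{equation}\label{glam}
g_n:=W_{n+1}-W_n\ge c\lambda_n^2 .
\end{equation}

We will first study the core, by comparison with an ideal ball. For $r\ge1$ put
\begin{equation}\label{ball}
\tau=\max_{B(r+1)}a,\qquad \psi=\max(\tau-a,0),\qquad \tilde u=a+\frac\beta\kappa\psi,\qquad \tilde E=\nabla\tilde u .
\end{equation}
Then $\tilde E=E^0/\kappa$ in $B(r)$, $\tilde E=E^0$ outside $B(Cr)$, and $|\tilde E|\le|E^0|$ everywhere. Define
\[
X=E_A-\tilde E,\qquad Y=\kappa X-(k_AE_A-E^0)=(\kappa-k_A)E_A-(\kappa\tilde E-E^0).
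\]
Since $X\in\mathcal G$, the field equation says that $\Gamma Y=\kappa X$.

\state{Lemma 1} \emph{Take $r=\xi$. If $A\subset A'$ and $|A'|\le s^d$, then $\|X\|^2$, $\|Y\|^2$ and $W(A')-W(A)$ are at most $C\lambda(\xi+s)$.}

\emph{Proof.} In $B(C\xi)$ we have $|Y|\le C\lambda$, because $\kappa-k_A$ vanishes off $H(A)$ and $\kappa\tilde E-E^0$ vanishes in $B(\xi)$. Outside $B(C\xi)$ we have $Y=(\kappa-k_A)X-b_AE^0$. Moreover
\[
\sum_{e\in S(A'),\,|e|>\xi}E^0(e)^2\le C\lambda\sum_{e\in S(A')}|E^0(e)|\le C\lambda s .
\]
Since $\lambda^2\xi^d=\lambda\xi$, we obtain
\[
\kappa\|X\|\le\|Y\|\le\beta\|X\|+C\sqrt{\lambda(\xi+s)}.
\]
As $\kappa-\beta=1$, the first two bounds follow. For the third, use Eq.~(\ref{gain}), in which $D$ is supported on $H(A)\cap S(A')$. On that set $|E_A|\le\lambda$ inside $B(C\xi)$, and $E_A=X+E^0$ outside it. $\square$

\state{Lemma 2} \emph{For every $C_0$ there is $\varepsilon>0$ such that, if $|A|\le C_0\xi^d$, all sites of $B(\varepsilon\xi)$ belong to $A$.}

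\emph{Proof.} Here constants may depend on $C_0$, but not on $\varepsilon$. Take $r=\xi$, so that $\|Y\|\le C\lambda\xi^{d/2}$. In $B(\xi)$ the field $Y$ is supported on $H(A)$ and bounded by $\beta\lambda$, and
\begin{equation}\label{dual}
\kappa E_A=E^0+\Gamma Y .
\end{equation}
Suppose that $z\notin A$ and $|z|\le\varepsilon\xi$, with $\varepsilon<1/16$. Put $\ell_j=8\varepsilon\xi\,4^{-j}$, so $\ell_0\ge8$. Let $m_j$ count the bonds of $H(A)$ in $B(z,\ell_j)$, and let $\rho_j=m_j/\ell_j^d$, so $\rho_0\le C$. Assume that $\ell_j\ge8$ and that $\rho_i\le2^{-i}\rho_0$ for $i\le j$.

Split $Y=Y'+Y''$, where $Y'$ is the part in $B(z,\ell_j)$. On $B(z,\ell_j/2)$,
\[
|\Gamma Y''|\le C\lambda\sum_{i<j}\rho_i+C\lambda\log(1/\varepsilon)+C\xi^{-d/2}\|Y\|\le C\lambda\log(1/\varepsilon).
\]
The three terms come from distances to $z$ in $(\ell_j,\ell_0]$, in $(\ell_0,\xi/2]$, and beyond $\xi/2$.

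Each bond counted by $m_{j+1}$ has an empty end. By Eq.~(\ref{ker}), this end carries a bond of $H(A)$ in $B(z,\ell_j/2)$ on which $|E^0|\ge c\varepsilon^{1-d}\lambda$. We find in this way at least $cm_{j+1}$ bonds. On each of them $|E_A|\le\lambda$, so for small $\varepsilon$ Eq.~(\ref{dual}) forces $|\Gamma Y'|\ge c\lambda/\varepsilon$. But $\|\Gamma Y'\|^2\le\beta^2\lambda^2m_j$. Hence
\[
m_{j+1}\le C\varepsilon^2m_j .
\]
For small $\varepsilon$ this gives $\rho_{j+1}\le\rho_j/2$, and the induction continues. At the last $j$ with $\ell_j\ge8$ we get $m_{j+1}\le C\varepsilon^2<1$. This is impossible, because $\ell_{j+1}\ge2$ and the bonds of $z$ are counted. $\square$

\medskip
If $\xi^d\ge|A|$, Lemma 2 with $C_0=1$ gives $|A|\ge c\xi^d$. Thus every pattern has $\xi\le C|A|^{1/d}$, and by Eq.~(\ref{glam}) every step has
\begin{equation}\label{floor}
g_n\ge c\,n^{-2(d-1)/d}.
\end{equation}

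Since the patterns increase, it is enough to prove Theorem 1 when $N$ is a power of two. Put $s=N^{1/d}$ and $\omega=s^{1-d}$. Choose $n\le N$ with the smallest $\lambda_n$, and let $y_N=\lambda_n/\omega$. Eq.~(\ref{glam}), Lemma 1 and $\xi_n\le Cs$ give
\[
c\,y_{2N}^2\,s^{2-d}\le W_{2N}-W_N\le W_{2N}-W_n\le C\lambda_ns=C\,y_N\,s^{2-d}.
\]
So $y_{2N}^2\le Cy_N$, and the sequence $y_N$ is bounded. Therefore $\xi_n\ge cs$. By Lemma 2, $A_n$ contains all sites of $B(cs)$, and so does $A_N$. This proves the first half of Theorem 1. For the same time $n$, Lemma 1 also gives
\begin{equation}\label{good}
W_{2N}-W_n\le C\omega^2s^d,\qquad \sum_e|P_n(e)|\le\beta\sum_{e\in S(A_n)}\big(|E^0(e)|+|X(e)|\big)\le Cs .
\end{equation}

We will next confine the arms. The field acting on a distant arm changes as the rest of the pattern grows, so we must control its whole history. Keep $n$ and $N$ as above, and let $S=S(A_{2N})$. For a sequence $F_t\in\ell^2(S)$, $n\le t\le2N$, define the seminorm
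\[
[F]=\max_{n\le t_0<t_1<\dots\le2N}\Big(\sum_i\|F_{t_{i+1}}-F_{t_i}\|^2\Big)^{1/2},
\]
and write $MF$ for the sequence $M_tF_t$. Put $Q_t=P_t-P_n$. Summing Eq.~(\ref{mono}) over the time intervals, and using Eq.~(\ref{good}), we obtain
\begin{equation}\label{var}
[Q]^2\le\beta(W_{2N}-W_n)\le C\omega^2s^d,\qquad [MF]\le\beta\|F\|\ \text{ for constant }F.
\end{equation}
For a matrix $K$ on $S$, with operator norm $\|K\|$ and Hilbert--Schmidt norm $\|K\|_2$, put $\mathcal N(K)=(\|K\|\,\|K\|_2)^{1/2}$. This number lies between the two norms. The next lemma is an elementary relative of the bounds on triangular truncation \cite{GK}.

\state{Lemma 3} \emph{If $F_n=0$, then $[KF]+[MKF]\le C\mathcal N(K)[F]$.}

\emph{Proof.} The bound on $[KF]$ is immediate. Normalize $[F]=1$, so that $\|F_t\|\le1$. Fix times $t_0<t_1<\dots$, label them by $i$, and put $\Delta_i=M_{i+1}-M_i$. Then $\Delta_i\ge0$ and $\sum_i\Delta_i\le\beta$. The increments of $MKF$ are
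\[
M_{i+1}K(F_{i+1}-F_i)+\Delta_iKF_i .
\]
The squared norms of the first terms add up to at most $\beta^2\|K\|^2$. Those of the second add up to at most $\beta\sum_i\ip{KF_i}{\Delta_iKF_i}$.

Let $\eta=\|K\|/\|K\|_2\le1$. Divide the indices into consecutive blocks, opening a new block as soon as the squared distance from $F_i$ to the first vector of the current block exceeds $\eta$. There are at most $2/\eta$ blocks. Write $F_i=F_i'+F_i''$, where $F_i'$ is the first vector of its block, so that $\|F_i''\|^2\le\eta$. Then
\[
\sum_i\ip{KF_i'}{\Delta_iKF_i'}\le\frac2\eta\,\beta\|K\|^2,\qquad
\sum_i\ip{KF_i''}{\Delta_iKF_i''}\le\eta\sum_i\operatorname{tr}(K^{T}\Delta_iK)\le\eta\beta\|K\|_2^2 .
\]
Both sums are at most $2\beta\mathcal N(K)^2$, and the lemma follows. $\square$

\medskip
Suppose that some $z\in A_{2N}$ is farther than $2\Lambda s$ from $A_n$, where $\Lambda$ is a large constant. Put $\ell_j=\Lambda s\,8^{-j}$. The ball $B(z,\ell_0)$ contains no bond of $S(A_n)$, and Eqs.~(\ref{ker}), (\ref{pol}) and (\ref{good}) give
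\begin{equation}\label{ext}
|E_n|\le C\ell_0^{1-d}+Cs\ell_0^{-d}\le C\omega/\Lambda\quad\text{on }B(z,\ell_0).
\end{equation}
Let $\chi_j$ be the indicator of $B(z,\ell_j)$, and now let $m_j$ count the bonds of $S$ in this ball. Define
\[
Z_j=\sqrt{m_j}+[\chi_jQ]/\omega,\qquad \rho_j=Z_j^2/\ell_j^d,\qquad \varepsilon_j=\Lambda^{-1}+\sum_{i\le j}\rho_i^{1/4}.
\]
By Eq.~(\ref{var}), $\rho_0\le C\Lambda^{-d}$. We claim that
\begin{equation}\label{iter}
Z_{j+1}\le C\varepsilon_jZ_j\qquad\text{if }\ell_j\ge8\text{ and }\rho_0,\dots,\rho_j\le1 .
\end{equation}

Let $\phi$ equal $1$ on $B(z,\ell_j/4)$, vanish outside $B(z,\ell_j/2)$, and be linear in the radius in between. Let $K$ be the commutator $\Gamma\phi-\phi\Gamma$ restricted to $S$, with entries $\Gamma(e,f)(\phi(f)-\phi(e))$. Since $E_t=E_n-\Gamma Q_t$ and $\phi Q_t=b_t\phi E_t$, we have the exact identity
\begin{equation}\label{loc}
\phi Q_t=M_t(\phi E_n+KQ_t).
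\end{equation}
By Eqs.~(\ref{var}) and (\ref{ext}), $[M\phi E_n]\le C\omega Z_j/\Lambda$. To bound $[KQ]+[MKQ]$, we split $K$ according to the position of $f$ and apply Lemma 3 to each piece.

First, take $f\in B(z,\ell_j)$, and split further according to $r\le1+|e-f|<2r$, with $r=1,2,4,\dots$. Such a piece has at most $m_j$ nonzero columns. Each row or column has at most $Cr^d$ entries, each bounded by $Cr^{-d}\min(1,r/\ell_j)$. Its operator norm is thus at most $C\min(1,r/\ell_j)$, and its Hilbert--Schmidt norm is at most $C\min(1,r/\ell_j)(m_j/r^d)^{1/2}$. Because $d<4$, the values of $\mathcal N$ add up to at most
\[
C\sum_r\min(1,r/\ell_j)\,(m_j/r^d)^{1/4}\le C\rho_j^{1/4}.
\]
These pieces act on $\chi_jQ$, and contribute at most $C\rho_j^{1/4}\omega Z_j$.

Second, take $\ell_{i+1}<|f-z|\le\ell_i$ with $i<j$. Only rows with $e\in B(z,\ell_j/2)$ are nonzero, so the Hilbert--Schmidt norm is at most $C\sqrt{m_jm_i}\,\ell_i^{-d}$. This piece acts on $\chi_iQ$, and contributes at most $C\rho_i\omega Z_j$.

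Third, take $|f-z|>\ell_0$. The Hilbert--Schmidt norm is at most $C\sqrt{m_js^d}\,\ell_0^{-d}$. By Eq.~(\ref{var}) the contribution is at most $C\Lambda^{-d}\omega Z_j$.

Adding the contributions and using Eq.~(\ref{loc}), we find
\begin{equation}\label{cacc}
[\phi Q]+[KQ]\le C\varepsilon_j\omega Z_j .
\end{equation}
This bounds $[\chi_{j+1}Q]$, which is at most $[\phi Q]$. To bound $m_{j+1}$, note that at least $cm_{j+1}$ steps $t\in[n,2N)$ add a site whose bonds all lie where $\phi=1$. At such a step put $\dot Q=Q_{t+1}-Q_t$ and $D=k_{t+1}-k_t$. Then $DE_{t+1}=\dot Q+b_t\Gamma\dot Q$, and multiplication by $\phi$ gives
\[
DE_{t+1}=(1+b_t\Gamma)\phi\dot Q-b_tK\dot Q .
\]
Eqs.~(\ref{floor}) and (\ref{site}) now imply $c\omega^2\le g_t\le C(\|\phi\dot Q\|^2+\|K\dot Q\|^2)$. Summing over these steps gives $\omega\sqrt{m_{j+1}}\le C([\phi Q]+[KQ])$. Together with Eq.~(\ref{cacc}), this proves Eq.~(\ref{iter}).

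It follows that $\rho_{j+1}\le C\varepsilon_j^2\rho_j$. For large $\Lambda$, induction gives $\rho_j\le2^{-j}\rho_0$ and $\varepsilon_j\le C\Lambda^{-1/2}$, up to and including the first $j$ with $\ell_j<8$. At that $j$ we have $\ell_j\ge1$, so the bonds of $z$ are counted and $\rho_j\ge8^{-d}$. This contradicts $\rho_j\le C\Lambda^{-d}$.

Hence the radius of $A_{2N}$ exceeds that of $A_N$ by at most $2\Lambda N^{1/d}$. Summing over powers of two completes the proof of Theorem 1. $\square$

\medskip
We will now prove Theorem 2, so $d=2$ and $\theta=1$. Let $n$ be $\delta$-round with $\delta$ small, and put $A=A_n$. Define $R$ by $\pi R^2=nv$, and assume $R\ge1/\delta$. We begin by showing that the energy is close to that of a disc.

Use Eq.~(\ref{ball}) with $r=R$. By Eq.~(\ref{a}), $\psi$ vanishes outside $B(R+C)$. The flux defect $J=k_A\tilde E-E^0$ vanishes on bonds with both ends in $A\cap B(R)$. It also vanishes on bonds that touch neither $A$ nor $B(R+C)$. There are at most $C\delta R^2$ other bonds, which we call exceptional. By Theorem 1 they are at distance at least $cR$ from the seed, so $|J|\le C/R$ on them. The field equation reads $\Gamma(k_AX+J)=0$, and its scalar product with $X$ gives
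\begin{equation}\label{X}
\|X\|^2\le\|J\|^2\le C\delta .
\end{equation}

The functional $\ip{E^0+F}{b_A(E^0+F)}+\|F\|^2$ on $\mathcal G$ has its minimum $W(A)$ at $F=E_A-E^0$. At $F=(\beta/\kappa)\nabla\psi$ it exceeds this minimum by $\ip{X}{k_AX}$. For this $F$, its summand equals $-(\beta/\kappa)E^0\nabla\psi$, apart from an error $O(R^{-2})$ on each exceptional bond. Since $-\ip{E^0}{\nabla\psi}=\psi(0)=\tau$, we obtain
\begin{equation}\label{Wdisc}
W_n=\frac\beta\kappa\,\tau+O(\delta)=w\log n+\text{const}+O(\delta),\qquad w=\frac{\beta}{4\pi\sigma\kappa}.
\end{equation}
A growing disc thus gains $w/n$ per site on average. We will find a better site by touching $u=u_A$ from below with a linear function.

Divide the lattice into rows parallel to a bond, with row $i$ at height $ih$. Each site has two neighbors in its own row and $q$ in each adjacent row. Here $(h,q)=(1,1)$ on the square lattice and $(\sqrt3/2,2)$ on the triangular lattice, so that $qh^2=\sigma v$.

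We have $X=-\Gamma(b_AX+J)$. By Theorem 1 and Eq.~(\ref{X}), $b_AX+J$ is supported in a ball $B(C_1R)$ and has $\ell^1$ norm at most $CR\sqrt\delta$. With a suitable additive constant, $u-\tilde u$ is the corresponding sum of dipole potentials. Hence $|u-\tilde u|\le C\sqrt\delta$ outside $B(2C_1R)$.

Put $\eta=\delta^{1/6}$. Every strip of height $\eta R$ contains two consecutive rows along which $\sum X^2\le C\delta/(\eta R)$. Summing $X$ along these rows from outside $B(2C_1R)$, the Cauchy--Schwarz inequality gives $|u-\tilde u|\le C\eta^{5/2}$ on the whole of both. We call such rows good.

Let $\underline u(i)$ be the minimum of $u$ on row $i$, and put $G=(1-10\eta)h/(2\pi\sigma R)$. On a good row of height $rR$, with $1/2\le r\le2$, Eq.~(\ref{a}) gives
\[
2\pi\sigma\,(\underline u(i)-Gi)=\text{const}+\Phi(r)+O(\eta^{5/2}),
\]
where the constant is the same for all rows and
\[
\Phi(r)=\max(\log r,\kappa^{-1}\log r)-(1-10\eta)(r-1).
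\]
For small $\eta$ we have $\Phi\ge c\eta$ on $[1-2\eta,1-\eta]$, because $\kappa>1$. We also have $\Phi\le10\eta^2$ on $[1,1+\eta]$, and $\Phi\ge22\eta^2$ on $[1+3\eta,1+4\eta]$.

Choose a pair of consecutive good rows in each of these three strips. Minimize $\underline u(i)-Gi$ over all rows from the lowest chosen row to the highest. The minimum is attained in neither the bottom pair nor the top pair. The lowest minimizing row $i$ therefore satisfies
\begin{equation}\label{touch}
\underline u(i-1)>\underline u(i)-G,\qquad \underline u(i+1)\ge\underline u(i)+G,\qquad \underline u(i+2)\ge\underline u(i)+2G .
\end{equation}
Let $x$ minimize $u$ on this row. Since $x\ne0$, flux is conserved at $x$.

For an empty site $y$, replacing $\Gamma_A$ by $1/k_A$ in Eq.~(\ref{gain}) gives the lower bound
\[
g(A,y)\ge g^0(y):=\sum_{e\ni y}\gamma(e)E_A(e)^2,\qquad \gamma=(2/\beta+1/k_A)^{-1}.
\]
Put $\nu=1/\mu$. On the bonds of $y$ we have $k_A=1$ or $\mu$, and then $\gamma=1-\nu$ or $(1-\nu)\mu^2/\kappa$. Since $\mu^2\ge\kappa$,
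\begin{equation}\label{gam}
\gamma\ge1-\nu,\qquad \gamma\ge(1-\nu)k_A^2/\kappa,\qquad (1-\nu)(1+1/\kappa)=\beta/\kappa .
\end{equation}
We claim that some $y\in\partial A$ has
\begin{equation}\label{flat}
g^0(y)\ge q\,(\beta/\kappa)\,G^2 .
\end{equation}

Suppose first that $x\notin A$. If all its bonds had conductance $1$, Eq.~(\ref{touch}) would violate conservation, so $x\in\partial A$. On each of its $q$ upward bonds the field is at least $G$, and the lateral flux is outward or zero. So its $q$ downward bonds bring in a total flux of at least $qG$. Use the first bound in Eq.~(\ref{gam}) on the upward bonds and the second on the downward bonds. This gives Eq.~(\ref{flat}) with $y=x$.

Suppose next that $x\in A$. For a neighbor $y$ in row $i'$, put $\zeta(y)=(u(y)-u(x))/G-(i'-i)$. By Eq.~(\ref{touch}), $\zeta\ge0$, with strict inequality in row $i-1$. If $j$ upper neighbors of $x$ are empty, conservation gives
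\begin{equation}\label{zeta}
0<\sum_{y\sim x}k_A(xy)\zeta(y)=\sum_{\rm down}k_A-\sum_{\rm up}k_A\le(\kappa-\mu)j .
\end{equation}
In particular $j\ge1$.

On the square lattice, let $y$ be the empty upper neighbor. The upward fields on its two vertical bonds add up to at least $2G$. Hence $g^0(y)\ge2(1-\nu)G^2$, which implies Eq.~(\ref{flat}).

On the triangular lattice, each upper neighbor $y$ of $x$ has one other lower neighbor $y'$. This is a lateral neighbor of $x$, and different $y$ give different $y'$. All bonds of $x$ have $k_A\ge\mu$, so Eq.~(\ref{zeta}) provides an empty $y$ with $\zeta(y')\le(\kappa-\mu)/\mu=1-\nu$. The upward fields on the four non-lateral bonds of $y$ add up to at least
\[
2\underline u(i+2)-u(x)-u(y')\ge(3+\nu)G .
\]
Hence $g^0(y)\ge(1-\nu)(3+\nu)^2G^2/4$. This implies Eq.~(\ref{flat}), because $1+1/\kappa=2/(2-\nu)$ and
\[
(3+\nu)^2(2-\nu)-16=(1-\nu)(\nu^2+5\nu+2)\ge0 .
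\]

The true gain exceeds $g^0(y)$ by a fixed factor, because flux can be diverted toward the new site. To see this, orient the bonds of $y$ outward, and let $P=\gamma E_A$ on them and $P=0$ elsewhere. Eq.~(\ref{gain}) gives
\[
g(A,y)\ge2\ip{P}{E_A}-\frac2\beta\|P\|^2-\ip{P}{\Gamma_AP}=g^0(y)+\ip{P}{P/k_A}-\ip{P}{\Gamma_AP}.
\]
By conservation, the bond with the largest $|P/k_A|$ has a partner at $y$ on which $P$ has the opposite sign. These two bonds lie on a simple loop of at most six bonds. The unit circulation $I$ around this loop is orthogonal to $\mathcal G$, so $\Gamma_AI=0$ and
\[
\ip{P}{\Gamma_AP}\le\min_t\,\ip{P+tI}{(P+tI)/k_A}\le\ip{P}{P/k_A}-\tfrac16\max|P/k_A|^2 .
\]
Thus $g(A,y)\ge(1+c)g^0(y)$.

The right side of Eq.~(\ref{flat}) equals $(1-10\eta)^2w/n$. We have therefore found constants $\alpha,\delta_1>0$ such that
\begin{equation}\label{excess}
g_n\ge(1+\alpha)\,w/n\qquad\text{at every large $\delta_1$-round time }n .
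\end{equation}

Now let $\delta\le\delta_1/2$, and let $n<n'\le(1+\delta_1/2)n$ be large $\delta$-round times. Every time between them is $\delta_1$-round, since at most $\delta_1n/2$ sites are added and the disc only grows. Eqs.~(\ref{excess}) and (\ref{Wdisc}) give
\[
(1+\alpha)\,w\log(n'/n)\le W_{n'}-W_n\le w\log(n'/n)+C\delta ,
\]
so $n'-n\le C\delta n$. For large $t$, the interval $[t,(1+\delta_1/2)t]$ thus contains at most $C\delta t+1$ times that are $\delta$-round. Summing over a geometric sequence of such intervals proves Theorem 2 for $\delta\le\delta_1/2$. For larger $\delta$ it holds after increasing $C$. $\square$

\medskip
The proof of Theorem 1 uses only $1<\mu<\kappa$, so it also covers finite differences based on the harmonic or geometric mean. By Eq.~(\ref{site}), it covers as well the rule that adds the neighbor carrying the largest temperature gradient. In radial geometry and at finite $\kappa$, that rule also builds a solid core and cannot produce a straight line. Any error that leaves the chosen gain within a fixed factor of the best one has no effect on the growth law.

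Our constants depend on $\kappa$, so a fractal regime at intermediate sizes remains possible when $\kappa$ is large. We have not determined the number of arms, their symmetry, the existence of side branches, or whether the rescaled pattern converges. Whatever the answers, a pattern grown by this rule at fixed $\kappa$ keeps a positive fraction of its mass in a solid core, and its arms stay within a fixed multiple of the radius of that core.

\end{document}
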